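# Graphs of maximum degree $d$ without eigenvalues in $(-\sqrt{d-2},\sqrt{d-2})$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Jiang classified the connected non-cubic graphs of maximum degree at most 3 with no eigenvalue in $(-1,1)$. We extend their theorem to every maximum degree $d$, with the interval $(-\sqrt{d-2},\sqrt{d-2})$. For $d\ge4$ we characterize all such graphs that are not $d$-regular, and we list them for $d=4,5,6$. We also classify all such graphs, regular or not, on more than $4(d^2-d+2)$ vertices. Infinitely many exist exactly when $d=3$ or $d=6$. Finally, all these classifications, including that of Huang and Jiang, remain true for a slightly smaller interval.

## 1. Introduction

Graphs are finite and simple, and eigenvalues are adjacency eigenvalues. We write $I$ and $J$ for identity and all-ones matrices. For $d\ge3$, call a graph **$d$-gapped** if it is connected, has maximum degree at most $d$, and has no eigenvalue in $(-\sqrt{d-2},\sqrt{d-2})$.

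### Known results

Guo and Royle [GR] classified the cubic 3-gapped graphs. These are the infinite families of Guo–Mohar [GM] and Kollár–Sarnak [KS], together with sporadic graphs on at most 32 vertices. Huang and Jiang [HJ] proved that the non-cubic 3-gapped graphs form two infinite families and seven sporadic graphs.

For general $d$, the value $\sqrt{d-2}$ is the natural threshold. Mohar and Tayfeh-Rezaie [MT] proved that a connected bipartite graph of maximum degree $d\ge 3$ has an eigenvalue in the *closed* interval $[-\sqrt{d-2},\sqrt{d-2}]$, unless it is the incidence graph of a projective plane of order $d-1$. They noted that biplanes and the cubic Guo–Mohar graphs attain the bound, but did not determine the equality cases. Their infinite $d$-regular families have an eigenvalue of absolute value below $\sqrt{d-1}-1$. See [AJZ] for recent related bounds on median eigenvalues. I know of no earlier classification, and no earlier infinite family, of $d$-gapped graphs for any $d\ge4$.

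### New results

The **sides** of a connected graph are its two colour classes if it is bipartite. Otherwise its only side is the whole vertex set.

**Theorem 1.** Let $d\ge4$, and let $G$ be a connected graph of maximum degree at most $d$ that is not $d$-regular. Then $G$ is $d$-gapped if and only if both of the following hold.

1. Every degree is $d-1$ or $d$.
2. In each side, the vertices of degree $d$ can be partitioned into classes so that two distinct vertices of the side have exactly two common neighbours if they lie in the same class, and exactly one otherwise.

In this case each side has $d^2-3d+3+m$ vertices, where $m\le d-1$ is its number of classes. In particular $|V(G)|\le 2(d-1)^2+2$.

The bound is attained for $d=4$ and $d=5$. The graphs $H_n$ below have $n$ vertices and are defined in Section 4.

**Theorem 2.** The $d$-gapped graphs that are not $d$-regular are exactly:

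- for $d=4$: the Heawood graph, $H_{18}$ and $H_{20}$;
- for $d=5$: the incidence graph of $PG(2,3)$, $H_{28}$ and $H_{34}$;
- for $d=6$: the incidence graph of $PG(2,4)$.

A **Hadamard chain** is a 6-regular graph of the following form. Its vertices are partitioned into $h\ge3$ *layers* of size 8, each listed as four consecutive *pairs*. There are two involutions $\pi,\tau$ of the set of layers, with fixed points allowed, that generate a transitive group. For each layer $U$:

- the $(U,\pi U)$ block of the adjacency matrix arises from a $4\times4$ Hadamard matrix by replacing $+1$ with $J_2-I_2$ and $-1$ with $I_2$;
- the $(U,\tau U)$ block is $\Pi\otimes J_2$ for some $4\times4$ permutation matrix $\Pi$;
- all other blocks are zero.

**Theorem 3.** Let $d\ge4$. A graph with more than $4(d^2-d+2)$ vertices is $d$-gapped if and only if $d=6$ and it is a Hadamard chain. Hadamard chains exist for every $h\ge3$, and bipartite ones for every even $h\ge4$.

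Thus there are infinitely many $d$-gapped graphs exactly when $d\in\{3,6\}$, and infinitely many non-regular ones exactly when $d=3$.

**Theorem 4.** Let $d\ge3$. A connected graph of maximum degree at most $d$ with no eigenvalue in $(-\sqrt{d-2.006},\sqrt{d-2.006})$ is $d$-gapped. In particular, the classifications in [HJ] and [GR] hold unchanged with $(-0.997,0.997)$ in place of $(-1,1)$.

Section 7 gives consequences for median eigenvalues and spectral gap sets.

I do not decide for which $d\ge7$ the structures of Theorem 1 exist. The case $m=0$ is already the existence problem for projective planes of order $d-2$. Nor do I list the $d$-regular examples below the threshold of Theorem 3, which include all biplanes with block size $d$.

### Tools

The use of root lattices goes back to Cameron, Goethals, Seidel and Shult [CGSS]. Least eigenvalue $-2$ theory was applied to $A^2-dI$ in [MT, GR, HJ]. The main additional idea here is to let $A$ itself act on the lattice.

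Besides the uniqueness of the projective planes of orders 2, 3 and 4, we use three known facts.

**(F1)** [CS, Ch. 4] An irreducible integral lattice generated by vectors of squared length 2 is $A_r\subset\mathbb Z^{r+1}$, $D_r\subset\mathbb Z^r$, $E_6$, $E_7$ or $E_8$. Squared lengths in the duals of $E_6,E_7,E_8$ lie in $\{0,\frac43\}+2\mathbb Z$, $\{0,\frac32\}+2\mathbb Z$ and $2\mathbb Z$, respectively.

**(F2)** [ERS] There is no regular graph of degree at least 3 in which every two vertices have exactly one common neighbour.

**(F3)** [BN, Theorem 2.5; see also AJ] No graph has least eigenvalue in $(-\lambda_0,-2)$, where $\lambda_0=2.00659\ldots$ is the spectral radius of the tree $E_{10}$. This is used only for Theorem 4.

## 2. A vector representation

Put
$$k=d-2,\qquad \kappa=d^2-k=d^2-d+2.$$
In Sections 2–5 we assume $d\ge4$.

If $G$ is non-bipartite and $d$-gapped, then its bipartite double $G\times K_2$ is also $d$-gapped, and has biadjacency matrix $A_G$. So we first study a bipartite $d$-gapped graph $H$, with sides $X,Y$ and adjacency matrix $A$. Since $A$ is nonsingular and $H\ne K_2$, we have $|X|=|Y|\ge2$. Statements about $X$ have analogues for $Y$, which we use freely.

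The matrix $M=A^2-kI$ is positive semidefinite. Let $\rho(v)$ be column $v$ of $M^{1/2}$. Then
$$|\rho(v)|^2=\deg v-k,\qquad \langle\rho(u),\rho(v)\rangle=|N(u)\cap N(v)|\quad(u\ne v).$$
Since $A$ commutes with $M^{1/2}$, and $M=\sum_v\rho(v)\rho(v)^T$, we have
$$A\rho(v)=\sum_{u\sim v}\rho(u),\tag{1}$$
$$\langle Ag,Ag'\rangle=k\langle g,g'\rangle+\sum_v\langle g,\rho(v)\rangle\langle g',\rho(v)\rangle\quad\text{for all } g,g'.\tag{2}$$

By connectivity, $X$ cannot be split into two nonempty sets with mutually orthogonal vectors. In particular no $\rho(v)$ is zero. So each vertex is **light** (degree $k+1$, squared length 1) or **heavy** (degree $k+2$, squared length 2).

With $\sigma=\sum_{x\in X}\rho(x)$, every $x\in X$ satisfies
$$\langle\sigma,\rho(x)\rangle=\Big(\sum_{y\sim x}\deg y\Big)-k\le\kappa.\tag{3}$$
Equality holds exactly when $x$ and all its neighbours are heavy.

Suppose now that the vectors $\rho(x)$, $x\in X$, are integer combinations of orthonormal vectors $e_i$, each of which is used. Let $P_i$ be the set of $x\in X$ whose $i$th coordinate is nonzero, and let $n_i=|P_i|$. Call a coordinate **mixed** if it takes both signs. Choose the signs of the $e_i$ so that unmixed coordinates are nonnegative.

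Let $p$ be mixed. Since all inner products are nonnegative, two vectors with opposite signs at $p$ have the form $g+e_p$ and $g-e_p$, with $g=\pm e_i$. Every $\rho(x)$ has nonnegative inner product with their sum, so $i$ is unmixed and $g=e_i$. Nonnegativity also forces every vertex of $P_p$ to have one of the vectors $e_i\pm e_p$. We call these vertices **petals**. Note that $P_p\subseteq P_i$.

**Lemma 5.** Suppose that $x^\pm\in X$ have vectors $e_i\pm e_p$ and only heavy neighbours. Then $|X|=\kappa$ and all vertices of $X$ are heavy.

*Proof.* Adding (3) for $x^+$ and $x^-$ gives $n_i=\langle\sigma,e_i\rangle=\kappa$. By (3) and its equality case, no vertex has vector $e_i$, or $e_i+e_{i'}$ with $i'$ unmixed. So $P_i$ consists of petals, and their vectors are orthogonal to those of $X\setminus P_i$. Hence $X=P_i$. ∎

## 3. Proof of Theorem 1

If conditions 1 and 2 hold, then the block of $A_G^2-kI$ on each side is $J+\sum_C\mathbf 1_C\mathbf 1_C^T$, summed over the classes $C$. This is positive semidefinite, so $G$ is $d$-gapped.

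For the converse, passing to the bipartite double if necessary, it suffices to treat a graph $H$ as in Section 2 that has a light vertex. Counting edges shows that $X$ and $Y$ contain the same number $L\ge1$ of light vertices.

### Step 1: an integer matrix

Let $\Lambda_X$ be the integral lattice generated by $\rho(X)$. Its unit vectors are $\pm e_i$ for some nonempty orthonormal system $(e_i)$. Each $\rho(x)$ is the sum of an integer combination of the $e_i$ and a lattice vector orthogonal to all the $e_i$. The latter has squared length 0 or at least 2, so one of the two summands vanishes. By connectivity, $\Lambda_X=\bigoplus_i\mathbb Ze_i$.

Likewise $\Lambda_Y=\bigoplus_j\mathbb Zf_j$. Define $Q_j\subseteq Y$ in the same way as $P_i$, with the same sign convention. By (1), $A$ maps each lattice into the other. Hence
$$t_{ij}=\langle Ae_i,f_j\rangle=\langle e_i,Af_j\rangle$$
is an integer, and (2) gives
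$$\sum_jt_{ij}^2=k+n_i.\tag{4}$$

### Step 2: there are no petals

By Lemma 5 and symmetry, it suffices to show that no petal in $Y$ has a light neighbour. Suppose that $\rho(y^\pm)=f_j\pm f_p$ and that $y^+$ has a neighbour with vector $e_0$.

If $x$ is adjacent to $y^+$ or $y^-$, then every neighbour of $x$ has positive inner product with that petal. So $N(x)\subseteq Q_j$, and
$$\langle Af_j,\rho(x)\rangle=\deg x.\tag{5}$$
In particular $t_{0j}=k+1$. Also, by (1),
$$2Af_j=\sum_{x\sim y^+}\rho(x)+\sum_{x\sim y^-}\rho(x).\tag{6}$$
All $k+2$ neighbours of $y^+$ lie in $P_0$. Coordinate 0 of (6) therefore shows that $y^-$ has exactly $k$ neighbours in $P_0$. Let $x$ be one of them, and let $z,z'$ be the two neighbours of $y^-$ outside $P_0$.

Both $\rho(z)$ and $\rho(z')$ have positive inner product with $\rho(x)$. So $x$ has a second coordinate $i$, and $z,z'\in P_i$. This coordinate is unmixed because $P_i\not\subseteq P_0$. Thus $\rho(x)=e_0+e_i$, and (5) gives $t_{ij}=1$. But coordinate $i$ of (6) gives $2t_{ij}\ge3$, a contradiction.

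All coordinates are therefore 0 or 1, and (1) gives
$$|N(x)\cap Q_j|=\sum_{i:\,x\in P_i}t_{ij},\qquad |N(y)\cap P_i|=\sum_{j:\,y\in Q_j}t_{ij}.\tag{7}$$

### Step 3: big and small coordinates

Let $u=\sum_i e_i$ and $u'=\sum_j f_j$. Then $\langle u,\rho(x)\rangle=\deg x-k$ and $\langle Au',\rho(x)\rangle=\sum_{y\sim x}(\deg y-k)$. By (3), the vector
$$w=\frac{\sigma-ku-Au'}{k(k-1)}$$
satisfies $\langle w,\rho(x)\rangle=1$ for every $x\in X$. This is where $d\ge4$ is essential.

If $\rho(x)=e_i$ then $w_i=1$, and if $\rho(x)=e_i+e_{i'}$ then $w_i+w_{i'}=1$. By connectivity, every $w_i$ is 0 or 1. Call $i$ **big** if $w_i=1$, and **small** otherwise. Every vertex has exactly one big coordinate, and heavy vertices also have one small coordinate. Define $w'$, big and small likewise for $Y$.

The $i$th coordinate of the definition of $w$ reads
$$\sum_jt_{ij}=n_i-k-k(k-1)w_i.\tag{8}$$
Subtracting this from (4),
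$$\sum_jt_{ij}(t_{ij}-1)=\begin{cases}k(k+1)&i\text{ big},\\ 2k&i\text{ small}.\end{cases}$$
All terms on the left are nonnegative, and $2k<k(k+1)$. The same holds for columns. Hence:

$(\ast)$ *If $t_{ij}=k+1$, then $i$ and $j$ are big, and all other entries in row $i$ and column $j$ are 0 or 1.*

Moreover $Aw'=kw+u$, since both vectors lie in the span of $\rho(X)$ and have inner product $\deg x$ with each $\rho(x)$. Thus
$$\sum_{j\text{ big}}t_{ij}=\begin{cases}k+1&i\text{ big},\\ 1&i\text{ small}.\end{cases}\tag{9}$$

### Step 4: there is only one big coordinate

The neighbours of any vertex have pairwise intersecting supports of size at most two. These supports cannot form a triangle, since each two-element support has one big and one small coordinate. So the neighbours of any vertex share a coordinate.

Take a light vertex with vector $e_0$, and let $f_0$ be a coordinate shared by its neighbours. Then $t_{00}=k+1$. By $(\ast)$, $f_0$ is big and the other entries of row 0 and column 0 are 0 or 1. By (9), $t_{0b}=0$ for every big $b\ne0$.

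Suppose that some $x\in P_0$ has a neighbour $y\in Q_b$, with $b\ne0$ big. Then (7) forces $\rho(y)=f_b+f_j$ for some small $j$, and $|N(y)\cap P_0|=1$. So the neighbours of $y$ share a coordinate $i\ne0$. Hence $\rho(x)=e_0+e_i$ with $i$ small, and
$$t_{ib}+t_{ij}=k+2.$$
The vertex $x$ has $t_{00}+t_{i0}\ge k+1$ neighbours in $Q_0$, so $y$ is its only neighbour in $Q_b$. By (7), $t_{ib}=1$. Therefore $t_{ij}=k+1$, contradicting $(\ast)$.

So $N(P_0)\subseteq Q_0$, and symmetrically $N(Q_0)\subseteq P_0$. By connectivity, $X=P_0$ and $Y=Q_0$. Every vector in $\rho(X)$ is now $e_0$ or $e_0+e_i$. This is condition 2, with the sets $P_i$ for small $i$ as the classes.

Let $f_1,\dots,f_m$ be the small coordinates for $Y$. The column version of (9) gives $t_{0j}=1$ for $j\ge1$. So a light vertex has exactly one neighbour in each class of the other side, and $m\le k+1$. By (4),
$$|X|=n_0=(k+1)^2+m-k=k^2+k+1+m.$$
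Since $|X|=|Y|$, the side $X$ also has $m$ classes. Finally $k^2+k+1=d^2-3d+3$. ∎

## 4. Proof of Theorem 2

Let $C$ be the $6\times4$ edge–vertex incidence matrix of $K_4$, with opposite edges listed consecutively. Let $Z$ be an incidence matrix of the Fano plane. Define $H_n$ to be the bipartite graph with biadjacency matrix $B_n$:
$$B_{18}=\begin{pmatrix}J-I&I&0\\ I&I&\mathbf 1\\ 0&\mathbf 1^T&0\end{pmatrix},\qquad B_{20}=\begin{pmatrix}I_3\otimes J_2&C\\ C^T&0\end{pmatrix},$$
$$B_{28}=\begin{pmatrix}J-Z^T&I\\ I&Z\end{pmatrix},\qquad B_{34}=\begin{pmatrix}J-I&I&0&I&0\\ 0&J-I&I&I&0\\ I&0&J-I&I&0\\ I&I&I&0&\mathbf 1\\ 0&0&0&\mathbf 1^T&1\end{pmatrix}.$$
In $B_{18}$ and $B_{34}$, the blocks $I$ and $J$ are $4\times4$.

Take $k=2$ for the first two matrices and $k=3$ for the last two. Block multiplication shows that $B_nB_n^T-kI$ is $J$ plus all-ones diagonal blocks of sizes $(4,1)$, $(2,2,2)$, $(7)$ and $(4,4,4,1)$, respectively. Since $B_n$ is square, these graphs are $d$-gapped.

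Now let a graph satisfy the conditions of Theorem 1. If $m=0$, it is bipartite by (F2), and the conditions say exactly that it is the incidence graph of a projective plane of order $k$. Assume from now on that $m\ge1$, and first that the graph is bipartite.

### Parameters

For $i,j\ge1$ put $r_{ij}=1+t_{ij}$. By (7), each vertex of $P_i$ has $r_{ij}$ neighbours in $Q_j$, and each vertex of $Q_j$ has $r_{ij}$ neighbours in $P_i$. In particular, $r_{ij}>0$ implies $|P_i|=|Q_j|$. By (8), each vertex of $P_i$ has
$$\ell_i=d-\sum_jr_{ij}=2k+3-m-n_i$$
light neighbours. Counting edges gives $n_i\ell_i=L$. Counting paths of length two from a vertex of $P_i$ gives
$$\sum_j\binom{r_{ij}}2=n_i-1,\qquad \sum_jr_{ij}r_{i'j}=n_{i'}-\ell_i\quad(i'\ne i).\tag{10}$$

The sum and product of $n_i$ and $\ell_i$ do not depend on $i$. So $\{n_i,\ell_i\}=\{a,b\}$ for fixed $a\ge b\ge1$, with $a+b=2k+3-m$. If $b<a$, then at most one class has size $b$, by the second equation in (10). The identity $L+\sum_{i\ge1}n_i=k^2+k+1+m$ leaves two cases:

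- all classes have size $a$, and $m=a(2k+3-a)-k^2-k-1$;
- exactly one class has size $b<a$, and $2m=a(2k+1-a)-k^2+k+2$. Here $a\le d$, since that class has $\ell_i=a$.

The solutions with $1\le m\le k+1$ and $a\ge b\ge1$ give these lists of class sizes.

| $d$ | possible class sizes |
|---|---|
| 4 | $(2,2,2)$, $(4,1)$, $(3,3,1)$ |
| 5 | $(7)$, $(5,5,1)$, $(4,4,4,1)$, $(3,3,3,2)$ |
| 6 | $(6,6,6,1)$, $(5,5,5,5,1)$, $(4,4,4,4,2)$ |

For a class of size $a$, the nonzero entries of its row in $R=(r_{ij})$ form a partition of $d-b$ with $\sum\binom r2=a-1$. No such partition exists for $(3,3,1)$, $(5,5,1)$, $(3,3,3,2)$ or $(6,6,6,1)$.

For $(5,5,5,5,1)$ the partition is $3+2$, and any two of these four rows have inner product 4. So all four have their entry 2 in the same column, which gives a vertex of degree at least 8.

For $(4,4,4,4,2)$ the partition is $3+1$. Two such rows cannot have the required inner product 2.

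Four cases remain. Each is determined by $d$ and $m$, so both sides have the same class sizes.

### Uniqueness

Recall that a light vertex has one neighbour in each opposite class, and hence $k+1-m$ light neighbours.

*Sizes $(2,2,2)$.* After reordering, $R=2I$, and no two light vertices are adjacent. Any two of the four light vertices of a side have exactly one common neighbour. So the six opposite heavy vertices correspond to the six pairs of light vertices, and the classes correspond to complementary pairs. Since $S_4$ induces every permutation of the three pairings, we obtain $B_{20}$.

*Sizes $(4,1)$.* The two classes of size 4 are joined by a 3-regular bipartite graph, and each is perfectly matched to the opposite light vertices. Each singleton class is joined to all opposite light vertices. This gives $B_{18}$ apart from its light–light block $W$. Condition 2 gives $(J-I)+W^T=J$, so $W=I$.

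*Size $(7)$.* Both heavy–light blocks are perfect matchings, which we take to be $I$. The light–light block $Z$ satisfies $ZZ^T=2I+J$, so it is a Fano incidence matrix. Condition 2 forces the heavy–heavy block to be $J-Z^T$.

*Sizes $(4,4,4,1)$.* Each singleton is joined to the other singleton and to all opposite light vertices. No two light vertices are adjacent. On the classes of size 4, each row and column of $R$ has entries $3,1,0$.

Label the vertices of each such class by their light neighbours. After reordering the classes, the $(P_i,Q_i)$ and $(P_i,Q_{i+1})$ blocks are $J-\Pi_i$ and $\Sigma_i$, for permutation matrices $\Pi_i,\Sigma_i$ with indices modulo 3. Condition 2 for heavy–light pairs gives $\Sigma_i=\Pi_i$ on one side and $\Sigma_{i-1}=\Pi_i$ on the other. So all six matrices are equal, and relabelling gives $B_{34}$.

### Non-bipartite graphs

The bipartite double of a non-bipartite example $G$ falls in one of the four cases. Its classes are two copies of the classes of $G$, so $R$ is symmetric.

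- For $(2,2,2)$, the symmetric $3\times3$ permutation matrix $R/2$ has a nonzero diagonal entry. So two vertices of $G$ induce a 2-regular graph.
- For $(4,1)$, the class of size 4 induces $K_4$. The equation $W=I$ then gives loops.
- For $(7)$, the light vertices induce a cubic graph on seven vertices.
- For $(4,4,4,1)$, the singleton has a loop.

All four are impossible. ∎

## 5. Proof of Theorem 3

### Hadamard chains exist and are 6-gapped

The space of functions on the vertices of a Hadamard chain is the orthogonal sum of three $A$-invariant subspaces.

1. *Functions with sum zero on each pair.* The $\tau$-blocks act as zero and the $\pi$-blocks act as Hadamard matrices of order 4. So $|Ag|=2|g|$.
2. *Functions constant on pairs, with sum zero on each layer.* The $\pi$-blocks act as zero and the $\tau$-blocks act as $2\Pi$. So $|Ag|=2|g|$.
3. *Functions constant on layers.* Here $A$ acts as $4\pi+2\tau$, so $|Ag|\ge4|g|-2|g|=2|g|$.

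Thus there is no eigenvalue in $(-2,2)$. By transitivity the eigenvalue 6 is simple, so the graph is connected.

For existence, arrange $h$ layers in a path whose edges are alternately transpositions of $\pi$ and of $\tau$. Each end layer is fixed by the remaining involution. Use throughout the Hadamard matrix $2I-J$ and a symmetric $\Pi$ with zero diagonal. The resulting matrix is symmetric with zero diagonal. An even cycle of layers gives a bipartite example.

### The converse

By Theorem 1, a $d$-gapped graph on more than $4\kappa$ vertices is $d$-regular. Let $H$ be this graph if it is bipartite, and its bipartite double otherwise. Then $|X|>2\kappa$, all vertices are heavy, and equality holds in (3).

**Step 1: coordinates.** The lattice generated by $\rho(X)$ is one of those in (F1). Suppose it is $E_r$. The $X$-block of $M$ has rank $r$, trace $2|X|$, and simple Perron eigenvalue $\kappa$. Hence $2|X|<r\kappa$.

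By (3), $\sigma/\kappa$ lies in the dual lattice and has squared length $|X|/\kappa$. This number lies strictly between 2 and $r/2$, which (F1) excludes.

So the vectors have integer coordinates in a possibly larger Euclidean space. By Lemma 5 there are no petals, and every $\rho(x)$ has the form $e_i+e_{i'}$.

In this section a **class** is a maximal set of vertices with the same vector. Two distinct vertices lie in the same class exactly when they have two common neighbours. The classes in $X$ are the edges of a connected simple graph $F$ on the coordinates. Define $F'$ likewise for $Y$.

**Step 2: all classes have the same size.** For $y\in Y$, the classes that meet $N(y)$ are pairwise intersecting edges of $F$. So they form a star or a triangle.

The vector $A\rho(y)=\sum_{x\sim y}\rho(x)$ determines how many neighbours $y$ has in each class. Indeed, if some entry equals $d$, we have a star centred there, and the other entries give the numbers. Otherwise we have a triangle, and the number on an edge is $d$ minus the entry at the opposite vertex.

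Hence every vertex of a class $\eta$ has the same number $c(\eta,\xi)$ of neighbours in a class $\xi$.

If two vertices of $\xi$ have a common neighbour in $\eta$, their second common neighbour also lies in $\eta$. Counting edges and 4-cycles between $\xi$ and $\eta$ gives
$$|\eta|\,c(\eta,\xi)=|\xi|\,c(\xi,\eta),\qquad |\eta|\binom{c(\eta,\xi)}2=|\xi|\binom{c(\xi,\eta)}2.$$
So adjacent classes satisfy $c(\eta,\xi)=c(\xi,\eta)$ and $|\eta|=|\xi|$. By connectivity, all classes have the same size $a$. Counting walks of length one and two gives
$$\sum_\xi c(\eta,\xi)=d,\qquad \sum_\xi c(\eta,\xi)^2=k+2a.\tag{11}$$

**Step 3: degrees in $F$ and $F'$.** Write $\delta_i$ for degrees. By (3), every edge $ii'$ satisfies
$$a(\delta_i+\delta_{i'})=\kappa.\tag{12}$$
If $F$ had a leaf, it would be a star and $|X|<\kappa$. So its minimum degree is at least 2.

If $F$ has a triangle, then (12) makes it regular, of degree $\delta=\kappa/(2a)$. It then has $4|X|/\kappa>8$ vertices, so $\delta\ne2$. Since $d^2-d+2$ is never divisible by 3, we get $\delta\ge4$. The same statements hold for $F'$.

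**Step 4: $F$ is a cycle.** For a class $\eta\subseteq Y$, let its **shape** be the star or triangle $\{\xi:c(\eta,\xi)>0\}$ in $F$. Any two adjacent edges of $F$ lie in a common shape.

*Claim. If the shapes of two distinct classes are stars with the same centre, then they have no common edge.*

Suppose otherwise, and take $y,y'$ in the two classes. By (1), $\langle A\rho(y),A\rho(y')\rangle\ge d^2+1$. Some vertex has neighbours in both classes, so they are adjacent edges $jl$ and $jl'$ of $F'$. Let $\varepsilon=1$ if $ll'\in E(F')$, and $\varepsilon=0$ otherwise. By (2), (12) and Step 3,
$$\langle A\rho(y),A\rho(y')\rangle=k+a(\delta_j+2+\varepsilon)=d^2-a(\delta_l-2-\varepsilon)\le d^2.$$
This contradiction proves the claim.

Suppose that some shape is a triangle. Then $F$ is $\delta$-regular with $\delta\ge4$. By (11) and the Cauchy–Schwarz inequality,
$$d^2/3\le k+\kappa/\delta.$$
For $\delta\ge5$ this implies $d^2-6d+12\le0$, which is false. So $\delta=4$ and $(d-3)(d-6)\le0$. For $d=4,5,6$ we have $\kappa=14,22,32$. Thus $\kappa=8a$ forces $d=6$ and $a=4$. By (11), the nonzero numbers $c(\eta,\cdot)$ are $(2,2,2)$ or $(3,1,1,1)$ for each $\eta$.

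The connected 4-regular graph $F$ is not $K_5$, so every vertex $i$ has two nonadjacent neighbours. The two corresponding edges $\xi,\xi'$ at $i$ lie in no common triangle. By the claim, they lie in the shape of exactly one class $\eta$, which is a star centred at $i$. Counting paths of length two from a vertex of $\xi$ to $\xi'$ gives $c(\eta,\xi)c(\eta,\xi')=a=4$. Hence this star has exactly three edges.

By the claim, the fourth edge $ii^*$ at $i$ shares no star shape with any of these three. So it forms a triangle with each of them, and $i$ and $i^*$ have the same closed neighbourhood in $F$.

Group the vertices of $F$ by their closed neighbourhoods. We have shown that every group has size at least 2. The closed neighbourhood of $i$ is a union of groups. It contains at least three groups, namely those of $i$ and of two nonadjacent neighbours. But it has only five vertices, a contradiction.

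So all shapes are stars. By the claim, a fixed edge at $i$ lies in just one shape centred at $i$, and this shape must contain every edge at $i$. Consequently each vertex of $F$ is the centre of the shape of exactly one class. That shape has $\delta_i\ge2$ edges, so it has no other centre.

The classes in $Y$ are therefore in bijection with $V(F)$, and
$$|V(F)|=|Y|/a=|X|/a=|E(F)|.$$
Since $F$ is connected with minimum degree at least 2, it is a cycle.

**Step 5: $d=6$.** The classes of $H$ now form a cycle. By (12), $\kappa=4a$, so this cycle has length $2|X|/a>16$. Along it, the numbers $c$ alternate between two values $\alpha\ge\beta\ge1$. By (11), $\alpha+\beta=d$ and $\alpha^2+\beta^2=k+2a$. Hence
$$\alpha\beta=a,\qquad k=s^2,\quad\text{where } s=\alpha-\beta\ge2.$$

Fix a class. Let $B_0$ and $B_1$ be the $a\times a$ biadjacency matrices from it to its two neighbouring classes, with row and column sums $\alpha$ and $\beta$ respectively. Counting common neighbours gives
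$$B_0B_0^T+B_1B_1^T=kI+2J,\qquad B_0^TB_1=J.\tag{13}$$
So $S=B_1B_1^T$ satisfies
$$S^2=(kI+2J-B_0B_0^T)S=kS+(2\beta^2-\alpha\beta)J.$$
Its eigenvalues on $\mathbf 1^\perp$ are therefore 0 or $k$. Its eigenvalue on $\mathbf 1$ is $\beta^2$, and its trace is $a\beta=\alpha\beta^2$. Thus $s^2$ divides $\beta^2(\alpha-1)$.

Since $d=s^2+2$, we have $\alpha-1=s(s+1)/2$ and $2\beta=s^2-s+2$. The first identity gives $s\mid\beta^2$, and the second then gives $s\mid4$. For $s=4$ we get $\beta=7$, contradicting $s\mid\beta^2$. So $s=2$, and
$$d=6,\qquad \alpha=4,\qquad \beta=2,\qquad a=8.$$

**Step 6: the blocks.** The 2-regular bipartite graph given by $B_1$ has all its eigenvalues in $\{0,\pm2\}$, so it is a union of 4-cycles. These 4-cycles split every class into four pairs, and $B_1=\Pi\otimes J_2$. By (13), applied at both ends of $B_0$,
$$B_0B_0^T=B_0^TB_0=4I+2J-2\,I_4\otimes J_2.$$
So the two rows of $B_0$ in a pair are complementary, and so are the two columns in a pair. Each $2\times2$ block of $B_0$ is therefore $I_2$ or $J_2-I_2$. Rows from different pairs have inner product 2, so they agree in exactly two of the four blocks. The corresponding sign matrix is thus a Hadamard matrix. Hence $H$ is a Hadamard chain whose layers are the classes.

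Finally, suppose $H=G\times K_2$. The classes and pairs were defined canonically, so exchanging the two copies of $V(G)$ preserves them. They therefore define layers and pairs in $G$. The biadjacency matrix $A_G$ has the required block form for some permutations $\pi,\tau$ of the layers. These are involutions because $A_G$ is symmetric, and they generate a transitive group because $G$ is connected. ∎

## 6. Proof of Theorem 4

Let $d\ge3$, and suppose that $M=A_G^2-kI\succeq-0.006\,I$. We must show that $M\succeq0$.

The matrix $M$ is integral. Its diagonal entries are at most 2, and its off-diagonal entries are nonnegative. By integrality, $g^TMg\ge0$ for every integer vector $g$ with $|g|^2\le9$. This has three consequences.

- The diagonal entries are nonnegative.
- If $M_{uu}=0$, then row $u$ is zero. Use $g=2\cdot\mathbf 1_u-\mathbf 1_z$.
- If $M_{uv}\ge2$ with $u\ne v$, then $M_{uu}=M_{vv}=M_{uv}=2$ and rows $u$ and $v$ are equal. Use $g=\mathbf 1_u-\mathbf 1_v$, and then $g=2(\mathbf 1_u-\mathbf 1_v)\pm\mathbf 1_z$.

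Delete zero rows and duplicate rows, along with the corresponding columns. The remaining principal submatrix $M_0$ has diagonal entries in $\{1,2\}$ and other entries in $\{0,1\}$. It suffices to show that $M_0\succeq0$.

We use Hoffman's device of attaching large cliques, as in [HJ]. Start with the graph whose adjacency matrix is the off-diagonal part of $M_0$. For each $v$ with $(M_0)_{vv}=1$, add a new $n$-clique $K_v$ joined completely to $v$. The resulting graph $\Gamma_n$ satisfies
$$A_{\Gamma_n}+2I=(M_0\oplus I)+\sum_v\mathbf 1_{K_v\cup\{v\}}\mathbf 1_{K_v\cup\{v\}}^T\succeq-0.006\,I.$$
By (F3), $A_{\Gamma_n}+2I\succeq0$.

Extend any real vector $g$ indexed by the rows of $M_0$ by giving it the value $-g_v/n$ on $K_v$. This yields
$$g^TM_0g+\frac1n\sum_{v:\,(M_0)_{vv}=1}g_v^2\ge0.$$
Letting $n\to\infty$ gives $M_0\succeq0$. The last assertion of the theorem follows from $0.997^2>0.994$. ∎

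## 7. Consequences

The median eigenvalues of a bipartite graph are its eigenvalues of least absolute value. So Theorems 3 and 4 give the following sharpening of the Mohar–Tayfeh-Rezaie bound.

**Corollary 6.** Let $G$ be a connected bipartite graph of maximum degree $d\ge4$ with more than $4(d^2-d+2)$ vertices. Then its median eigenvalues have absolute value less than $\sqrt{d-2.006}$, unless $d=6$ and $G$ is a Hadamard chain, in which case they are $\pm2$.

The interval $(-1,1)$ is a maximal spectral gap set for connected cubic graphs [GR] and for connected subcubic graphs [HJ]. The analogous statement holds in degree 6.

**Corollary 7.** Infinitely many connected 6-regular graphs have no eigenvalue in $(-2,2)$. If an open subset $O$ of $[-6,6]$ properly contains $(-2,2)$, then only finitely many connected graphs of maximum degree at most 6 have no eigenvalue in $O$.

*Proof.* The first statement is part of Theorem 3. For the second, choose $\lambda\in O$ with $2\le|\lambda|\le6$, so that $|\lambda|=|4+2e^{i\theta}|$ for some real $\theta$. On the two-way infinite path with edge weights alternately 4 and 2, the eigenvalue equation for $\lambda$ then has a complex solution $g$ with all entries of modulus 1.

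By Theorem 3, a sufficiently large graph avoiding $O$ is a Hadamard chain. List its $h$ layers in order along their path or cycle, and restrict $g$ to $h$ consecutive positions with matching weights. Then $|g|=\sqrt h$. The vector $(4\pi+2\tau-\lambda)g$ is supported on the first and last layers and has bounded entries. So the graph has an eigenvalue within a constant multiple of $h^{-1/2}$ of $\lambda$. For large $h$, this eigenvalue lies in $O$. ∎
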